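\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\title{\textbf{A short proof of the persistence theorem\\ for the two-species PushASEP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the two-species PushASEP on $\Z$, let one first-class particle lead $M=N-1$ second-class particles, and let $\tau$ be the time at which it loses the lead. Aliaidar, Choi, Lee and Mukazhanov proved that $\PP_Y(\tau>t)\sim\kappa_N\gamma_N(Y)t^{-M/2}$ for initial configurations $Y$ of diameter $o(\sqrt t)$, together with a joint local limit theorem for the surviving positions. We give a short, self-contained proof of both statements for all jump probabilities $p\in[0,1]$. It rests on one observation: the distribution function of the surviving positions satisfies the master equation of a \emph{single} species, with no killing. Its initial value is the indicator of a set of $\gamma_N(Y)$ configurations, so it is a sum of $\gamma_N(Y)$ Sch\"utz determinants, all with the same limit. The two-species Bethe ansatz is not needed, and a three-term recurrence supplies the tail estimates.
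\end{abstract}

{\small\textbf{Keywords:} two-species PushASEP, persistence, capture time, Siegmund duality, determinantal formulas.\par}

\section{Introduction}

\subsection{The capture problem}
What is the chance that a random walker is still ahead of $M$ pursuers at a large time $t$? For independent pursuers, finding the decay exponent is an eigenvalue problem on a spherical domain \cite{BG,KR}. For pursuers that push and block one another as in the PushASEP, Aliaidar, Choi, Lee and Mukazhanov \cite{ACLM} found the exponent $M/2$. They also found the amplitude, which is a Gaussian integral times a number of lattice points.

Their proof starts from the probability of each individual final configuration, given by the two-species Bethe ansatz. The lattice points appear later, through operations on determinants. We work instead with the probability of surviving and ending \emph{below} a given configuration. The killing then drops out of the evolution equation, and the lattice points are its initial condition.

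\subsection{The model}
Throughout, $N\ge2$ and $p\in[0,1]$ are fixed, and $M=N-1$, $q=1-p$, $v=p-q$. A vector in $\Z^N$ is \emph{ordered} if its coordinates strictly increase, and \emph{weakly ordered} if they do not decrease. The unit vectors are $\delta_1,\dots,\delta_N$.

\begin{definition}[Two-species PushASEP \cite{Lee}]\label{def:model}
Each site of $\Z$ carries a label: $2$ for a first-class particle, $1$ for a second-class particle, or $0$ for a vacancy. Independently of the others, each particle makes right attempts at rate $p$ and left attempts at rate $q$.
\begin{itemize}[leftmargin=2.4em,itemsep=1pt]
\item[(R)] On a right attempt it takes the first site on its right that has a smaller label. A particle evicted from that site goes on to the first vacancy further right.
\item[(L)] On a left attempt it swaps with the content of the neighbouring site on its left if that label is smaller, and stays put otherwise.
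\end{itemize}
\end{definition}

We start from ordered sites $Y=(y_1,\dots,y_N)$, with a first-class particle at $y_N$ and second-class particles at the other $M$ sites. Let $Y(t)=(y_1(t),\dots,y_N(t))$ list the occupied sites at time $t$ from left to right. Let $\tau$ be the first time at which the rightmost particle is second-class.

\subsection{Main results}
For $Y,X\in\Z^N$ write
\[
Y\preceq X\quad\Longleftrightarrow\quad y_i\le x_i\ \ (1\le i\le M)\quad\text{and}\quad y_N=x_N .
\]
For ordered $Y$ put
\[
\Gamma(Y):=\{Z\text{ ordered}:\ Y\preceq Z\},\qquad \gamma_N(Y):=\#\Gamma(Y)\ge1 .
\]
This is the Pitman--Stanley count \cite{SP} used in \cite{ACLM}, where the coordinate $z_{N-j}$ is called $k_j$. We prove that
\begin{equation}\label{eq:main}
\PP_Y(\tau>t)\sim\kappa_N\,\gamma_N(Y)\,t^{-M/2}\qquad\text{whenever } y_N-y_1=o(\sqrt t),
\end{equation}
with the constant $\kappa_N$ of \eqref{eq:kappa}. Theorem~\ref{thm:decay} contains \eqref{eq:main} and the local limit for the leading particle. Theorem~\ref{thm:joint} gives the joint local limit. Together they contain all the assertions of \cite[Theorems~3.4 and~3.10]{ACLM}, with the same uniformity in $Y$. Both are read off from Theorem~\ref{thm:exact}, an exact formula for $\PP_Y(\tau>t,\ Y(t)\preceq X)$.

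\subsection{Relation to earlier work}
The limit theorems are due to \cite{ACLM}, and we know of no other proof of them. That proof invokes the two-species transition formula of \cite{Lee} and evaluates its diagonal coefficient. It then sums out the lower particles by a telescoping lemma, removes a degeneracy by column operations, and bounds the matrix entries by shifting contours. For the joint law it also needs a majorant on the $N$-dimensional chamber. None of these steps occurs below. The sources of our ingredients are as follows.
\begin{itemize}[leftmargin=2em,itemsep=1pt]
\item \emph{Lemma~\ref{lem:step}.} This is a duality with respect to a partial order. The idea goes back to Siegmund \cite{Siegmund}; for monotone recursions in one and several dimensions see \cite{AS,BS}. Time reversal is applied to the PushASEP with a wall in \cite{FitzGerald}. Our contribution is to apply the idea to the killed two-species system with the order $\preceq$.
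\item \emph{Theorem~\ref{thm:exact}.} The determinant, and the way we verify its equations, are due to Sch\"utz \cite{Schutz}. The PushASEP version is \cite[Proposition~2.1]{BF} and the Brownian version is in \cite[Section~4]{Warren}. We include the verification.
\item \emph{Theorems~\ref{thm:decay} and~\ref{thm:joint}.} As in \cite{ACLM}, uniformity in $Y$ comes from averaging $\gamma_N(Y)$ terms with a common limit, although the terms here are different. The Fourier inversion in Lemma~\ref{lem:llt} and the Andr\'eief argument for \eqref{eq:omega} are standard, and both are used there too.
\end{itemize}
We do not treat the crossing probabilities or the auxiliary non-colliding process of \cite{ACLM}.

Section~\ref{sec:prelim} collects the one-particle facts and Section~\ref{sec:results} states the theorems. Section~\ref{sec:method} contains the key lemma. The theorems are proved in Section~\ref{sec:proofs}, without using any result of \cite{ACLM} or \cite{Lee}.

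\section{Preliminaries}\label{sec:prelim}

\subsection{The functions \texorpdfstring{$F_n$}{Fn}}
Let $W_t$ be a walk from $0$ with right rate $p$ and left rate $q$. For $n\in\Z$ define $F_n(x)=F_n(x;t)$ by the Laurent expansion
\begin{equation}\label{eq:F}
\sum_{x\in\Z}F_n(x;t)\,s^x=(1-s)^n\,e^{t(ps+q/s-1)}=(1-s)^n\,\EE s^{W_t},\qquad 0<|s|<1 .
\end{equation}
Thus $F_{-1}(x)=\PP(W_t\le x)$, and by Cauchy's formula each $F_n(x;t)$ is entire in $t$. Multiplying \eqref{eq:F} by $1-s$, applying $\partial_t$, and applying $s\partial_s$ give, respectively,
\begin{align}
F_{n+1}(x)&=F_n(x)-F_n(x-1),\label{eq:diff}\\
\partial_tF_n(x)&=pF_n(x-1)+qF_n(x+1)-F_n(x),\label{eq:heat}\\
(x-vt)F_n(x)&=-nF_{n-1}(x-1)-t\,\big[pF_{n+1}(x)+qF_{n+1}(x+1)\big].\label{eq:rec}
\end{align}
For the last identity use $ps-q/s=v-(1-s)(p+q/s)$.

\subsection{The diffusive limit}
Let $\Phi_0=\varphi$ be the standard normal density, and put $\Phi_m(u)=\int_{-\infty}^u\Phi_{m-1}$ and $\Phi_{-m}=\varphi^{(m)}$ for $m\ge1$. Integrating $u\varphi+\varphi'=0$ repeatedly from $-\infty$ gives
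\begin{equation}\label{eq:Phirec}
m\,\Phi_{m+1}(u)=u\,\Phi_m(u)+\Phi_{m-1}(u),\qquad m\ge0 .
\end{equation}

\begin{lemma}\label{lem:llt}
Put $f_n(x)=t^{(n+1)/2}F_n(x;t)$ and $u=(x-vt)/\sqrt t$. For every $n\in\Z$,
\[
f_n(x)-\Phi_{-n}(u)\to0\quad\text{as } t\to\infty,\text{ uniformly for bounded }u,
\]
and $|f_n(x)|\le C_n(1+|u|)^{-n-1}$ for all $t\ge1$ and $x\in\Z$.
\end{lemma}

\begin{proof}
Let $n\ge0$. Then \eqref{eq:F} holds on $|s|=1$, and Fourier inversion gives
\[
f_n(x)=\frac1{2\pi}\int_{|r|\le\pi\sqrt t}\big[\sqrt t\,(1-e^{ir/\sqrt t})\big]^n\;\EE e^{ir(W_t-vt)/\sqrt t}\;e^{-iru}\,dr .
\]
The product of the first two factors tends to $(-ir)^ne^{-r^2/2}$. Its modulus is at most $|r|^ne^{-t(1-\cos(r/\sqrt t))}\le|r|^ne^{-2r^2/\pi^2}$. So $f_n$ is bounded, and $f_n(x)-\varphi^{(n)}(u)\to0$ uniformly in $x$.

The rest follows from \eqref{eq:rec}, which after multiplication by $t^{n/2}$ reads
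\begin{equation}\label{eq:frec}
u f_n(x)+n f_{n-1}(x-1)+pf_{n+1}(x)+qf_{n+1}(x+1)=0 .
\end{equation}
A unit shift of $x$ moves $u$ by $t^{-1/2}$, and changes $1+|u|$ by a factor of at most $2$. For $n\ge0$, \eqref{eq:frec} expresses $uf_n$ through functions of nonnegative index, since the second term is absent when $n=0$. By induction on $k$, $(1+|u|)^kf_n$ is bounded for all $n,k\ge0$. This proves the lemma for $n\ge0$.

For $n=-1$ the lemma is the central limit theorem together with $0\le f_{-1}\le1$. For $n\le-1$ we can solve \eqref{eq:frec} for $f_{n-1}$. The bounds for $n$ and $n+1$ then give the bound for $n-1$, and by \eqref{eq:Phirec} with $m=-n$ the same is true of the limits.
\end{proof}

\section{Persistence of the first-class particle: results}\label{sec:results}

\subsection{Exact formula}
The quantities of interest are
\[
K_t(Y,X):=\PP_Y(\tau>t,\ Y(t)=X),\qquad s_N(x;t):=\PP_Y(\tau>t,\ y_N(t)=x),
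\]
and $\cS_N(t;Y):=\PP_Y(\tau>t)$. A single formula determines all three.

\begin{theorem}\label{thm:exact}
For ordered $Y$, weakly ordered $X$ and $t\ge0$,
\begin{equation}\label{eq:exact}
\PP_Y\big(\tau>t,\ Y(t)\preceq X\big)=\sum_{Z\in\Gamma(Y)}\det\big[F_{i-j}(x_i-z_j;t)\big]_{i,j=1}^N .
\end{equation}
\end{theorem}

\subsection{Asymptotics}
Define
\begin{equation}\label{eq:kappa}
\omega_N(u):=\det\big[\Phi_{j-i}(u)\big]_{i,j=1}^N,\qquad \kappa_N:=\int_\R\omega_N(u)\,du,
\end{equation}
and let $\Delta_n(r)=\prod_{1\le k<l\le n}(r_l-r_k)$. Fix any function $\eta(t)\downarrow0$. In the next two theorems the limits are taken as $t\to\infty$, \emph{uniformly over ordered $Y$ with $y_N-y_1\le\eta(t)\sqrt t$}. A site $x$ is rescaled to
\[
u=(x-y_1-vt)/\sqrt t .
\]
For fixed $Y$ the term $y_1$ can be dropped, since the limits are continuous in $u$.

\begin{theorem}\label{thm:decay}
The following statements hold.
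\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item For $u\in\R$,
\begin{equation}\label{eq:omega}
\omega_N(u)=\frac{\varphi(u)}{\prod_{l=0}^{M-1}l!}\int_{r_1<\dots<r_M<u}\Delta_M(r)\,\Delta_N(r,u)\prod_{k=1}^M\varphi(r_k)\,dr .
\end{equation}
Hence $\omega_N>0$ and $0<\kappa_N<\infty$.
\item $t^{N/2}s_N(x;t)/\gamma_N(Y)=\omega_N(u)+o(1)$, uniformly for bounded $u$.
\item $t^{M/2}\cS_N(t;Y)/\gamma_N(Y)=\kappa_N+o(1)$.
\item Given $\tau>t$, the rescaled position of the first-class particle converges in law to the density $\omega_N/\kappa_N$.
\end{enumerate}
\end{theorem}

By (c) and tail integration, $\EE_Y\tau^a$ with $a>0$ is finite exactly when $a<M/2$.

\subsection{Joint positions}
Put $e_i=\min(i,M)$. On the chamber $u_1\le\dots\le u_N$ define
\[
Q_N(u):=\det\big[\Phi_{j-1-e_i}(u_i)\big]_{i,j=1}^N .
\]

\begin{theorem}\label{thm:joint}
Let $X$ be ordered, with rescaled coordinates $u=(u_1,\dots,u_N)$. Uniformly for bounded $u$,
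\begin{equation}\label{eq:joint}
\frac{t^{(2N-1)/2}K_t(Y,X)}{\gamma_N(Y)}=Q_N(u)+o(1),\qquad
\frac{t^{N/2}K_t(Y,X)}{\cS_N(t;Y)}=\frac{Q_N(u)}{\kappa_N}+o(1).
\end{equation}
The function $Q_N/\kappa_N$ is a probability density on the chamber, with last marginal $\omega_N/\kappa_N$. Given $\tau>t$, the rescaled vector $Y(t)$ converges in law to this density.
\end{theorem}

\section{Method: the effect of one attempt}\label{sec:method}

For $V\in\Z^N$ let $\lceil V\rceil$ be the least ordered vector that is $\ge V$ in every coordinate. Explicitly, $\lceil V\rceil_1=V_1$ and $\lceil V\rceil_i=\max(V_i,\lceil V\rceil_{i-1}+1)$.

Encode a right or left attempt by the $i$th particle from the left as $\xi=\delta_i$ or $\xi=-\delta_i$. Suppose it occurs when the occupied sites are $Z$ and the first-class particle still leads. Definition~\ref{def:model} leaves three cases.
\begin{itemize}[leftmargin=2em,itemsep=1pt]
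\item The neighbouring site in the chosen direction is vacant. The sites become $Z+\xi$ and the lead is kept.
\item A right attempt meets an occupied site. Then $i\le M$, and the particle goes to the first vacancy. So the run of consecutive occupied sites starting at $z_i$ shifts by one. The lead is lost exactly when this run contains $z_N$.
\item A left attempt meets an occupied site. The sites do not change, and the lead is lost exactly when $i=N$.
\end{itemize}
In all three cases,
\begin{equation}\label{eq:update}
\text{the new sites are }\lceil Z+\xi\rceil,\quad\text{and the lead is kept}\iff\lceil Z+\xi\rceil_N=(Z+\xi)_N .
\end{equation}
The first $M$ coordinates of $\lceil Z+\xi\rceil$ are the update of a single-species PushASEP, and the condition in \eqref{eq:update} says that $\lceil Z+\xi\rceil_M<(Z+\xi)_N$. Thus \eqref{eq:update} also describes a free walk stopped when it meets an independent $M$-particle PushASEP. This is the species-free form of the problem in \cite{ACLM}.

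\begin{lemma}\label{lem:step}
Let $Z$ and $X$ be ordered. The attempt $\xi$ from $Z$ keeps the lead and ends in a configuration $\preceq X$ if and only if $Z\preceq X-\xi$.
\end{lemma}

\begin{proof}
Put $V=Z+\xi$, so that $Z\preceq X-\xi$ means $V\preceq X$. By \eqref{eq:update}, the first condition is $V\preceq\lceil V\rceil\preceq X$, which implies $V\preceq X$. Conversely, let $V\preceq X$. Since $X$ is ordered, minimality gives $V\le\lceil V\rceil\le X$ coordinatewise. Since $V_N=x_N$, all three last coordinates agree.
\end{proof}

\begin{remark}[Probabilistic explanation]\label{rem:dual}
This remark is not used in the proofs. Let $\lfloor V\rfloor$ be the greatest ordered vector $\le V$. For ordered $Z$ we have $Z\preceq X-\xi$ exactly when $Z\preceq\lfloor X-\xi\rfloor$. Apply Lemma~\ref{lem:step} to the attempts in $[0,t]$, from the last to the first. This gives
\[
\PP_Y(\tau>t,\ Y(t)\preceq X)=\PP\big(\widehat X(t)\in\Gamma(Y)\big),
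\]
where $\widehat X$ starts at $X$ and jumps by the rule $X\mapsto\lfloor X-\xi\rfloor$. It is a mirrored single-species PushASEP and is never killed. Take $X=(x-M,\dots,x)$ and sum over $x$. Then $\PP_Y(\tau>t)$ is the probability that the gaps of $\widehat X$, a walk in an $M$-dimensional orthant started at the corner, lie at time $t$ in a set of $\gamma_N(Y)$ points. So \eqref{eq:main} is a local limit theorem in dimension $M$. For $p=0$ the gaps are queues in series, whose return probability to the empty state is studied in \cite{DW}.
\end{remark}

\section{Proofs of the persistence results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exact}}
Both sides of \eqref{eq:exact} are defined for all $X\in\Z^N$. We show that each of them solves
\begin{align}
\partial_tH_t(X)&=\sum_{i=1}^N\big[pH_t(X-\delta_i)+qH_t(X+\delta_i)-H_t(X)\big]&&\text{for ordered }X,\label{eq:master}\\
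H_t(X)&=H_t(X-\delta_i)&&\text{if }x_i=x_{i+1},\label{eq:bc}\\
H_0(X)&=\mathbf 1_{\{Y\preceq X\}}&&\text{for ordered }X.\label{eq:ic}
\end{align}

\emph{The probability.} Equation \eqref{eq:master} is Kolmogorov's forward equation: by Lemma~\ref{lem:step}, an attempt $\xi$ at time $t$ replaces $H_t(X)$ by $H_t(X-\xi)$. Equation \eqref{eq:bc} holds because $Y(t)\preceq X$ forces $y_i(t)<y_{i+1}(t)\le x_{i+1}=x_i$. Equation \eqref{eq:ic} is clear.

\emph{The determinants.} Let $G_t(Z,X)=\det[F_{i-j}(x_i-z_j;t)]$ with $Z$ ordered. Differentiating row by row and using \eqref{eq:heat} gives \eqref{eq:master} for $G_t(Z,\cdot)$. By \eqref{eq:diff}, the difference $G_t(Z,X)-G_t(Z,X-\delta_i)$ is obtained by raising every index in row $i$ by one. If $x_i=x_{i+1}$, that row then equals row $i+1$, which gives \eqref{eq:bc}.

For \eqref{eq:ic} it suffices to show that $G_0(Z,X)=\mathbf 1_{\{Z=X\}}$ for ordered $X$. Now $F_n(x;0)$ is the coefficient of $s^x$ in $(1-s)^n$, so it vanishes if $x<0$ or if $x>n\ge0$. If $x_1>z_1$, then $x_i-z_1>i-1$ for all $i$, and the first column is zero. If $x_1\le z_1$, the first row is $(\mathbf 1_{\{x_1=z_1\}},0,\dots,0)$, and we conclude by induction on the size of the determinant.

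\emph{Uniqueness.} Let $D_t$ be the difference of the two sides. It is entire in $t$, because the left side is a Poisson$(Nt)$ mixture of probabilities that do not depend on $t$.

Given a weakly ordered $X$, repeatedly lower $x_i$ by one at the leftmost tie $x_i=x_{i+1}$. This preserves weak order, and it preserves any bound of the form ``$x_j\ge c+j$ for all $j$''. It therefore stops, at an ordered vector $X'$, and $D_t(X)=D_t(X')$ by \eqref{eq:bc}.

Suppose that $\partial_t^kD_t|_{t=0}$ vanishes on ordered vectors, as it does for $k=0$. Then it vanishes on weakly ordered vectors. These are the only vectors that occur in \eqref{eq:master}, so $\partial_t^{k+1}D_t|_{t=0}$ vanishes on ordered vectors. Hence $D_t(X)=0$ for all weakly ordered $X$. \qed

\subsection{Proof of Theorem~\ref{thm:decay}}
(a) Let $\rho_i(u)$ be the row vector $(\Phi_{j-i}(u))_{j=1}^N$. Then $\omega_N=\det(\rho_1,\dots,\rho_N)$ and $\rho_i'=\rho_{i+1}$, and every $\rho_i$ decays rapidly at $-\infty$. Hence
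\[
\rho_i(u)=\int_{-\infty}^u\frac{(u-r)^{M-i}}{(M-i)!}\,\rho_N(r)\,dr,\qquad 1\le i\le M .
\]
Insert this in the first $M$ rows and collect the $M!$ orderings of the integration variables:
\[
\omega_N(u)=\int_{r_1<\dots<r_M<u}\det\Big[\frac{(u-r_k)^{M-i}}{(M-i)!}\Big]_{i,k=1}^M\det\big(\rho_N(r_1),\dots,\rho_N(r_M),\rho_N(u)\big)\,dr .
\]
If each $P_l(r)$ is a polynomial with leading term $(-r)^l$, then $\det[P_{n-i}(r_k)]_{i,k=1}^n=\Delta_n(r)$. Both $(u-r)^l$ and $\varphi^{(l)}(r)/\varphi(r)$ are such polynomials, and $\rho_N=(\varphi^{(N-j)})_{j=1}^N$. This gives \eqref{eq:omega}.

(b) Translate so that $y_1=0$, and take $t\ge1$ with $\eta(t)\le1$. Theorem~\ref{thm:exact} at $X=(x,\dots,x)$ gives $s_N(x;t)$. In every term of the determinant the indices $n_1,\dots,n_N$ satisfy $\sum_i(n_i+1)=N$. Therefore
\begin{equation}\label{eq:avg}
\frac{t^{N/2}s_N(x;t)}{\gamma_N(Y)}=\frac1{\gamma_N(Y)}\sum_{Z\in\Gamma(Y)}\det\big[f_{i-j}(x-z_j)\big]_{i,j=1}^N .
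\end{equation}
Since $0\le z_j\le\eta(t)\sqrt t$, the shift by $z_j$ moves $u$ by at most $\eta(t)$. By Lemma~\ref{lem:llt}, each determinant equals $\omega_N(u)+o(1)$ for bounded $u$, uniformly in $Z$. So does their average.

(c), (d) Multiply the bounds of Lemma~\ref{lem:llt} and use $\sum_i(n_i+1)=N$ again. This bounds each determinant in \eqref{eq:avg}, and hence the average, by $C(1+|u|)^{-N}$, with $C$ independent of $t$, $x$ and $Y$. Now $t^{M/2}\cS_N(t;Y)/\gamma_N(Y)$ is $t^{-1/2}$ times the sum of \eqref{eq:avg} over $x$, a Riemann sum in $u$ of mesh $t^{-1/2}$. The part $|u|\le A$ tends to $\int_{-A}^A\omega_N$ by (b). The rest is $O(1/A)$, because $N\ge2$. This proves (c). Restricting the sum to $a<u\le b$ and dividing by (c) proves (d). \qed

\subsection{Proof of Theorem~\ref{thm:joint}}
For ordered $X$, take the backward difference of \eqref{eq:exact} in each of $x_1,\dots,x_M$. Only weakly ordered vectors are involved. The left side becomes $K_t(Y,X)$, and on the right \eqref{eq:diff} raises the indices in the first $M$ rows by one:
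\[
K_t(Y,X)=\sum_{Z\in\Gamma(Y)}\det\big[F_{e_i+1-j}(x_i-z_j;t)\big]_{i,j=1}^N .
\]
Now $\sum_i(n_i+1)=N+M=2N-1$ in every term. The argument for (b) above gives the first limit in \eqref{eq:joint}, and division by (c) gives the second. As a limit of nonnegative quantities, $Q_N\ge0$ on the chamber.

It remains to find the mass of $Q_N=\det(\rho_2(u_1),\dots,\rho_N(u_M),\rho_N(u_N))$. Put $u_0=-\infty$ and integrate $u_i$ over $(u_{i-1},u_N)$ for $i=M,M-1,\dots,1$ in turn. At step $i$, row $i$ becomes $\rho_i(u_N)-\rho_i(u_{i-1})$. The second term can be dropped: it is row $i-1$ if $i>1$, and zero if $i=1$. We end with $\det(\rho_1(u_N),\dots,\rho_N(u_N))=\omega_N(u_N)$.

Thus $Q_N/\kappa_N$ is a probability density with the stated marginal. By the second limit in \eqref{eq:joint} and Riemann sums, the conditional laws converge to it against continuous functions of compact support. Since the limit has mass one, they converge weakly. \qed

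\section{Conclusions and open questions}
The amplitude $\gamma_N(Y)$ in \eqref{eq:main} is the total mass of the initial condition \eqref{eq:ic}. This also explains why it is harmonic \cite[Corollary~3.5]{ACLM}. For ordered $Z$ and $X$, the determinant $G_t(Z,X)$ is the transition probability of the single-species PushASEP \cite[Proposition~2.1]{BF}, so it sums to one over $X$. Summing \eqref{eq:exact} over ordered $X$ gives $\EE_Y[\gamma_N(Y(t));\,\tau>t]=\gamma_N(Y)$.

Two questions are posed in \cite[Section~7]{ACLM}. The first concerns initial gaps of which some are fixed and others are of order $\sqrt t$. The proof of Theorem~\ref{thm:decay}(c) covers this case if we keep the shifts $z_j/\sqrt t$ in \eqref{eq:avg} instead of discarding them. For each fixed $B$, uniformly over $y_N-y_1\le B\sqrt t$, it gives
\[
\frac{t^{M/2}\cS_N(t;Y)}{\gamma_N(Y)}=\frac1{\gamma_N(Y)}\sum_{Z\in\Gamma(Y)}\int_\R\det\big[\Phi_{j-i}(u-z_j/\sqrt t)\big]_{i,j=1}^N\,du+o(1).
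\]
The second question concerns the joint law of two overtaking times. We have not addressed it. Does the duality of Remark~\ref{rem:dual} lead to a tractable formula there as well?

\end{document}
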